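\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,url}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tl}{\mathbb T_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\II}{\mathfrak I}
\newcommand{\Indiv}{\mathfrak{In.div}}
\newcommand{\hK}{\widehat K}
\newcommand{\hE}{\widehat E}
\newcommand{\Ki}{K^{\rm i}}
\newcommand{\Li}{L^{\rm i}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\setlist[itemize]{leftmargin=28pt,itemsep=2pt}

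\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\newtheorem{defrem}[thm]{Definition/Remark}

\title[Function fields and divisorial inertia]
{A short proof of the reconstruction of function fields
from their pro-$\ell$ abelian divisorial inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pop proved that a function field of transcendence degree $>2$ over an
algebraically closed field of characteristic $\neq\ell$ can be recovered
from its pro-$\ell$ abelian-by-central Galois group together with the set
of divisorial inertia elements. We give a short proof from classical
facts, which covers transcendence degree $2$ as well. The Hurwitz formula
and the Albanese variety recover the subfields of transcendence degree
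one, and the equation $z=xy$ then recovers the field. The proof uses no
specialization, no valuation of the base field, and no earlier
reconstruction theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\ell$ is a prime number and $K|k$ is a \defi{function field},
that is, a finitely generated extension of an algebraically closed field.
If $G$ is the maximal pro-$\ell$ Galois group of $K$, we write
\[
\Pi^c_K:=G/[G,[G,G]]\longrightarrow G/[G,G]=:\Pi_K
\]
for its \defi{abelian-by-central} and its \defi{abelian} quotient.

\medskip\noindent
{\bf Hypothesis.} All base fields have characteristic $\neq\ell$.

\medskip
\textsc{Bogomolov} \cite{Bo} proposed that $\Pi^c_K$ should determine $K|k$
as soon as $\td(K|k)\geq2$. For $k=\overline{\mathbb F}_p$ this was proved by
\textsc{Bogomolov--Tschinkel} \cite{BT1}, \cite{BT2} and \textsc{Pop}
\cite{P3}. Galois groups do not see purely inseparable extensions, so to
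reconstruct $K|k$ always means to reconstruct $\Ki|k$ up to Frobenius
twists, where $\Ki$ is the perfect closure of $K$.

To state the result, let $L|l$ be a second function field. We write
$\Isom^{\rm F}(L,K)$ for the field isomorphisms $\Li\to\Ki$ modulo powers of
Frobenius, and $\Isom^{\rm c}(\Pi_K,\Pi_L)$ for the isomorphisms
$\Pi_K\to\Pi_L$ which lift to isomorphisms $\Pi^c_K\to\Pi^c_L$, modulo
$\Zl^\times$. Galois theory provides a map
\[
\Isom^{\rm F}(L,K)\to\Isom^{\rm c}(\Pi_K,\Pi_L),\qquad\phi\mapsto\Phi_\phi .
\]
A \defi{prime divisor} of $K|k$ is the valuation attached to a Weil prime
divisor of a normal model; equivalently, it is a $k$-valuation $v$ whose
residue field $Kv$ has transcendence degree $\td(K|k)-1$. The
\defi{divisorial inertia} $\Indiv(K)\subset\Pi_K$ is the union of the
inertia groups $T_v$ of all prime divisors. For $\td(K|k)>2$, the following
is the main theorem of \textsc{Pop} \cite[Theorem~1.1]{P4}.

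\begin{thm}\label{main}
There is a group theoretical recipe with the following properties, for
every function field $K|k$ with $\td(K|k)\geq2$.
\begin{itemize}
\item[\rm1)] Applied to $\Pi^c_K$ and $\Indiv(K)\subset\Pi_K$, it yields
$\Ki|k$, functorially up to Frobenius twists.
\item[\rm2)] It is invariant under isomorphisms: if $L|l$ is any function
field and $\Phi\in\Isom^{\rm c}(\Pi_K,\Pi_L)$ maps $\Indiv(K)$ onto
$\Indiv(L)$, then exactly one $\phi\in\Isom^{\rm F}(L,K)$ has
$\Phi_\phi=\Phi$.
\end{itemize}
\end{thm}

The proof in \cite{P4} specializes to the case $k=\overline{\mathbb F}_p$
and applies \cite{P3} there. This requires quasi prime divisors,
prime-to-$\ell$ alterations, specialization of fundamental groups, and a
theorem of \textsc{Jossen} on reductions of points of abelian schemes. It
ends by invoking the reconstruction theorem for decomposition graphs
\cite{P2}.

Two recent preprints of \textsc{OpenAI} go further. In \cite{O1},
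assertion~2) is obtained for $\td\geq2$ with no hypothesis on inertia, and
\cite{O2} treats the mod-$\ell$ analogue. We do not reprove these stronger
results. Both rest on the detection of valuations by commuting pairs and on
Pop's theory of minimized inertia. They bound the degrees of supports
uniformly in a pencil, and recover subfields of transcendence degree one
from an incidence variety by a descent. Then \cite{O1} applies \cite{P2},
while \cite{O2} analyzes the transported addition law.

Our proof needs none of this. It quotes only textbook facts on valuations,
Galois theory and varieties, together with de~Jong's alterations and the
description of $H^1$ by the semi-abelian Albanese variety
(Fact~\ref{albfact}). Two arguments account for most of the saving.
Lemma~\ref{alb} produces a fibration from a single $\ell$-adic class of
finite support, and replaces both the specialization of \cite{P4} and the
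incidence argument of \cite{O1}. Lemma~\ref{triples} recognizes the
equation $z=xy$ by the absence of roots of unity among its solutions with
two entries $1$. It makes \cite{P2} and the fundamental theorem of
projective geometry unnecessary.

Several ingredients are due to others, although we prove what we use.
Bounding $\ell$-adic supports by the Hurwitz formula on curve sections goes
back to \cite[Proposition~6.1]{BT2}, and doing so with a few fixed members
of a pencil is the method of \cite{O1}, \cite{O2}. Subsection~C) turns this
estimate into a definition. Lemma~\ref{inertia},~1),~2) are easy cases of
results of \cite{P1}, and the proof of Lemma~\ref{inertia},~4) is taken from
\textsc{Topaz} \cite[Lemma~2.5]{To}. Proposition~\ref{curves} is an
$\ell$-adic relative of the isotropic subspace theorem of
\textsc{Castelnuovo--de~Franchis} and \textsc{Catanese} \cite{Ca}, and
Albanese varieties are used to turn disjoint divisors into fibers by
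\textsc{Totaro} \cite{Tt} and in \cite{BPS}. Lemma~\ref{general} adapts an
argument of \textsc{Tamagawa} recorded in \cite{CP}. Quotients of local
parameters also occur in \cite{O2}, as does the idea of reading off
algebraic relations from simultaneous values of functions.

\section{Proof of Theorem~\ref{main}}

\noindent A) {\it Notations and plan of the proof}

\medskip
Let $d:=\td(K|k)\geq2$, and let $p$ be the characteristic exponent of $k$,
so that $p=1$ in characteristic zero. Valuations are trivial on $k$, and
varieties are integral. Fix an isomorphism $\Zl(1)\cong\Zl$. Kummer theory
identifies
\[
\Pi_K=\Hom(K^\times,\Zl),\qquad
\hK:=\varprojlim K^\times/\ell^e=\Hom_{\rm cont}(\Pi_K,\Zl),
\]
and $K^\times/\ell=\Hom_{\rm cont}(\Pi_K,\Z/\ell)$. We write these groups
additively, denote the pairings by $\sigma(f)$, and let $[x]\in\hK$ be the
class of $x$. As $p\in\Zl^\times$, this class is defined for all nonzero
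$x\in\Ki$. The group $K^\times/k^\times$ is free, since it embeds into the
divisor group of a normal projective model. Hence
$(K^\times/k^\times)\otimes\Zl$ embeds into $\hK$. The \defi{rank} of a
$\Zl$-module $M$ is $\dim(M\otimes\Ql)$. For a smooth variety $U$, we let
$\Pi_1(U)$ be the maximal pro-$\ell$ abelian quotient of its fundamental
group.

We say that $\sigma,\tau\in\Pi_K$ \defi{commute} if their lifts to $\Pi^c_K$
do, and we use the word \defi{centralizer} in this sense. An object is
\defi{recovered} once it is described in terms of the group $\Pi_K$, this
relation, and the set $\Indiv(K)$. We recover in turn:
\begin{itemize}[leftmargin=52pt]
\item[Step 1.] Inertia and decomposition groups of enough valuations whose
residue fields are function fields of curves; see Subsection~B).
\item[Step 2.] A submodule $\cB\subset\hK$ which contains $[K^\times]$ and
whose elements have finite support; see Subsection~C).
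\item[Step 3.] The projections $\Pi_K\to\Pi_E$ for the relatively
algebraically closed subfields $E$ with $\td(E|k)=1$; see Subsection~D).
\item[Step 4.] The field $k$, and generators and relations for $\Ki|k$; see
Subsection~E).
\end{itemize}

\bigskip\noindent B) {\it Recovering residual curves}

\begin{fact}\label{val}
Let $v$ be a valuation of $K$, with valuation ring $(\cO_v,\mm_v)$, value
group $vK$, and inertia and decomposition groups $T_v\subset Z_v$ in $\Pi_K$.
\begin{itemize}
\item[1)] The groups $T_v$ and $Z_v$ are the annihilators of $\cO_v^\times$
and $1+\mm_v$, respectively, and $T_v$ commutes with $Z_v$. This is tame
ramification theory \cite[Chapter~5]{EP}: the decomposition group acts on
tame inertia by the cyclotomic character, which is trivial here.
\item[2)] One has $\dim(vK\otimes\mathbb Q)+\td(Kv|k)\leq d$. If equality
holds, then $vK$ and $Kv|k$ are finitely generated
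(Abhyankar, see \cite[Theorem~3.4.3]{EP}).
\item[3)] If $\sigma$ and $\tau$ commute, then
$\sigma(x)\tau(1-x)=\sigma(1-x)\tau(x)$ for all $x\neq0,1$. Indeed, the
Kummer characters of $x$ and $1-x$ modulo $\ell^e$ have cup product zero
\cite[Proposition~4.6.1]{GS}. So they form the superdiagonal of a
representation of $\Pi^c_K$ by unitriangular $3\times3$ matrices over
$\Z/\ell^e$, and one takes the corner entry of a commutator.
\end{itemize}
\end{fact}

A prime divisor $v:K^\times\twoheadrightarrow\Z$ is itself an element of
$\Pi_K$, and $T_v=\Zl\,v$. Distinct prime divisors are linearly independent
by weak approximation. Hence the prime divisors are recovered as the maximal
procyclic subgroups contained in $\Indiv(K)$.

Let $\II$ be the topological closure of the set $\Indiv(K)$ in $\Pi_K$.

\begin{lem}\label{inertia}
The following hold:
\begin{itemize}
\item[\rm1)] Every $\tau\in\II$ lies in $T_w$ for some valuation $w$.
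\item[\rm2)] Let $t_1,\dots,t_d$ be regular parameters at a smooth closed
point of a model of $K|k$. Let $w=(w_1,\dots,w_d):K^\times\to\Z^d$ be the
valuation which sends a power series in the $t_i$ to its lexicographically
least exponent. Then $T_w\subset\II$.
\item[\rm3)] If $\tau\in T_w\cap Z_v$ and $\tau\notin T_v$, then
$\cO_w\subsetneq\cO_v$.
\item[\rm4)] If $\tau\in T_v=\Hom(vK,\Zl)$ kills no nonzero convex subgroup
of $vK$, then the centralizer of $\tau$ is $Z_v$.
\end{itemize}
\end{lem}

\begin{proof}
To 1): Write $\tau=\lim\tau_i$ along an ultrafilter, with
$\tau_i\in T_{v_i}$. The elements which lie in almost all $\cO_{v_i}$ form a
valuation ring $\cO_w$. Each of its units is killed by almost all $\tau_i$,
hence by $\tau$.

To 2): For $m\in\Z_{>0}^d$, let $v_m$ be the order of power series when
$t_i$ has weight $m_i$. The residues of $t_i^{m_d}/t_d^{m_i}$, $i<d$, are
algebraically independent, so $v_m$ is a multiple of a prime divisor. On any
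given finite subset of $K^\times$ one has $v_m=\sum m_iw_i$ once all ratios
$m_i/m_{i+1}$ are large. Such $m$ are dense in $\Zl^d$, and
$T_w=\sum\Zl\,w_i$.

To 3): Suppose that $\cO_w\not\subset\cO_v$, and pick $y$ with $v(y)>0$ and
$w(y)\leq0$. Pick $u\in\cO_v^\times$ with $\tau(u)\neq0$. Then $w(u)\neq0$,
and we may assume $w(u)>0$. For $n=1,2$, the element $u^n+y$ lies both in
$u^n(1+\mm_v)$ and in $y\,\cO_w^\times$, so $n\tau(u)=\tau(y)$. This gives
$\tau(u)=0$, a contradiction. Thus $\cO_w\subset\cO_v$, and the inclusion is
strict because $T_w\neq T_v$.

To 4): Let $\sigma$ commute with $\tau$, and let $0\neq x\in\mm_v$. If
$\tau(x)\neq0$, then $\sigma(1-x)=0$ by Fact~\ref{val},~3). If $\tau(x)=0$,
there is $y$ with $0<v(y)<v(x)$ and $\tau(y)\neq0$, because the interval
$[0,v(x)]$ generates a convex subgroup. Then $(1-x)(1-y)=1-y'$ with
$v(y')=v(y)$. The first case applies to $y$ and $y'$, and again gives
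$\sigma(1-x)=0$. So $\sigma\in Z_v$. The converse is Fact~\ref{val},~1).
\end{proof}

\begin{definition}
Let $\tau_1,\dots,\tau_{d-1}\in\II$ be linearly independent and commute
pairwise. Let $T$ be the saturation of their span in $\Pi_K$, and let $Z$ be
their common centralizer. If $Z$ has infinite rank, we call $(T,Z)$ a
\defi{test pair}.
\end{definition}

\begin{prop}\label{test}
The following hold:
\begin{itemize}
\item[\rm1)] The maximal number of linearly independent, pairwise commuting
elements of $\,\II$ is $d$. Thus $d$ and the test pairs are recovered.
\item[\rm2)] Every test pair has the form $(T_v,Z_v)$, where $Kv=k(C)$ for a
smooth projective curve $C$, and $Z_v/T_v=\Pi_{k(C)}$. The image in
$\Pi_{k(C)}$ of any $\tau\in\II\cap Z_v$ is $\lambda\ord_P$ for some
$\lambda\in\Zl$ and $P\in C(k)$.
\item[\rm3)] Let $X\subset\PP^N$ be a projective model of $K|k$, and let $C$
be an irreducible curve in its smooth locus, cut out transversally by $d-1$
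hyperplanes. Then there is a test pair $(T_v,Z_v)$ such that $\cO_v$
dominates $\cO_{X,C}$, $Kv=k(C)$, and every $\ord_P$ is the image of some
$\tau_P\in\II\cap Z_v$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\tau_1,\dots,\tau_r\in\II$ commute pairwise. Choose $v_i$ with
$\tau_i\in T_{v_i}$, and coarsen $v_i$ by the largest convex subgroup killed
by $\tau_i$. By Lemma~\ref{inertia},~4), the centralizer of $\tau_i$ is then
$Z_{v_i}$. Let $v$ be one of the $v_i$ whose ring is minimal among the
$\cO_{v_i}$. All $\tau_i$ lie in $Z_v$, hence in $T_v$ by
Lemma~\ref{inertia},~3). Their common centralizer is therefore $Z_v$. If
they are linearly independent, then $r\leq\dim(vK\otimes\mathbb Q)$.

To 1): We get $r\leq d$ from Fact~\ref{val},~2). The bound is attained by
$w_1,\dots,w_d$ from Lemma~\ref{inertia},~2).

To 2): Here $r=d-1$. If $Kv=k$, then $Z_v=T_v$ has finite rank, which is
excluded. So equality holds in Fact~\ref{val},~2), with $Kv=k(C)$ and
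$vK\cong\Z^{d-1}$. The group $T_v$ is saturated of rank $d-1$, hence equals
$T$. Since $K^\times/(1+\mm_v)\cong Kv^\times\times\Z^{d-1}$, we have
$Z_v/T_v=\Pi_{k(C)}$. By Lemma~\ref{inertia},~1) and~3), an element of
$\II\cap Z_v$ outside $T_v$ lies in some $T_w$ with $\cO_w\subsetneq\cO_v$.
Such a $w$ is the composite of $v$ with some $\ord_P$.

To 3): Let $v$ be the composite of the orders along the successive
hyperplane sections. At $P\in C(k)$, complete local equations
$t_1,\dots,t_{d-1}$ of the hyperplanes to regular parameters, and form $w$
as in Lemma~\ref{inertia},~2). Then $v$ is equivalent to
$(w_1,\dots,w_{d-1})$. These elements of $\II$ span $T_v$, and their
centralizer is $Z_v$ by Lemma~\ref{inertia},~4) applied to $w_{d-1}$. Take
$\tau_P:=w_d$.
\end{proof}

\medskip\noindent C) {\it Classes of finite support}

\medskip
We say that $f\in\hK$ has \defi{finite support} if $v(f)=0$ for all but
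finitely many Weil prime divisors $v$ of a normal model. The model does not
matter, since any two have isomorphic dense open subsets. Recall that for a
smooth projective curve $C$ of genus $g$ and a finite set $S\subset C(k)$,
the space
\[
H(S):=\{h\in k(C)^\times/\ell\ \mid\ \ord_P(h)=0\text{ in }\Z/\ell
\text{ for all }P\notin S\}=H^1(C\setminus S,\Z/\ell)
\]
has dimension $2g+\max(|S|-1,0)$.

\begin{definition}
Let $(T,Z)$ be a test pair, and let $f\in\hK$ and $s\in K^\times/\ell$
vanish on $T$.
\begin{itemize}
\item[a)] Let $n(f)$ be the rank of the submodule of $Z/T$ spanned by the
$\tau\in\II\cap Z$ with $\tau(f)\neq0$.
\item[b)] Let $r(s)$ be the dimension of the space of continuous characters
$Z/T\to\Z/\ell$ which vanish on every $\tau\in\II\cap Z$ with $\tau(s)=0$.
\end{itemize}
We call $f\in\hK$ \defi{bounded} if there is an $s\in K^\times/\ell$, not
identically zero on $\Indiv(K)$, with the following property: for every test
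pair such that $s$ vanishes on $T$ but not on $Z$, the class $f$ vanishes on
$T$ and $n(f)\leq2r(s)$. Let $\cB\subset\hK$ be the $\Zl$-span of the
bounded classes.
\end{definition}

The module $\cB$ is recovered by its definition.

\begin{prop}\label{finite}
The following hold:
\begin{itemize}
\item[\rm1)] For every $t\in K\setminus k$, the class $[t]$ is bounded.
\item[\rm2)] Every element of $\cB$ has finite support.
\end{itemize}
\end{prop}

\begin{proof}
To 1): Complete $t$ to a transcendence basis of $K|k$. Only finitely many
hyperplanes $t=a$ ramify in the separable part of $K$ over the resulting
rational function field. So we can choose distinct
$a_1,\dots,a_6\in k^\times$ such that some prime divisor takes a value in
$p^{\Z}$ on $t-a_1$. This prime divisor is nonzero modulo $\ell$ on
\[
s:=\frac{(t-a_1)(t-a_2)(t-a_3)}{(t-a_4)(t-a_5)(t-a_6)}\,.
\]
Let $(T_v,Z_v)$ be a test pair, with curve $C$ of genus $g$, such that $s$
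modulo $\ell$ vanishes on $T_v$ but not on $Z_v$. Suppose first that $v$ is
nontrivial on $k(t)$. Since $s\notin k^\times(1+\mm_v)$, the residue of $t$
is one of the $a_i$. Then $[t]$ vanishes on $Z_v$, and $n([t])=0$.

Otherwise $t$ is a $v$-unit with nonconstant residue $\bar t$, so $[t]$
vanishes on $T_v$. Write $\bar t=u^q$, where $q$ is a power of $p$ and
$u:C\to\PP^1$ is separable, say of degree $\delta$. As $\bar t$ has at most
$2\delta$ zeros and poles, Proposition~\ref{test},~2) gives
$n([t])\leq2\delta$. Let $S$ be the set of $P$ with
$\ell\nmid\ord_P(\bar s)$. The ramification indices $e_P$ of $u$ above the
six points $a_i^{1/q}$ add up to $6\delta$, and they are divisible by $\ell$
for $P\notin S$. Thus $\sum(e_P-1)\geq(6\delta-|S|)/2$, and the Hurwitz
formula gives
\[
2g-2\ \geq\ -2\delta+(6\delta-|S|)/2\ =\ \delta-|S|/2 .
\]
If $\tau\in\II\cap Z_v$ kills $s$ modulo $\ell$, then its image
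$\lambda\ord_P$ has $P\notin S$ or $\ell\mid\lambda$, so $\tau$ kills
$H(S)$. Hence $r(s)\geq\dim H(S)\geq2g+|S|-1\geq\delta$, as required.

To 2): Let $f$ be bounded, and let $s\in K^\times$ represent a class as in
the definition. Choose a normal projective model $X\subset\PP^N$ on which
$\dv(s)$ has a coefficient prime to $\ell$, and let $D$ be the support of
$\dv(s)$. Fix $e$, and choose $x\in K^\times$ with $f\equiv[x]$ modulo
$\ell^e$. By Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jo}, $d-1$ general
hyperplanes cut out a curve $C$ as in Proposition~\ref{test},~3), which
meets the union of $D$ and the support of $\dv(x)$ transversally at smooth
points. Being a linear section, $C$ meets every divisor of $X$.

In the resulting test pair, $s$ is a $v$-unit, and $\tau_P(s)$ is prime to
$\ell$ for some $P$. Hence $n(f)\leq2r(s)$. If $V$ is a Weil prime divisor
of $X$ with $\ord_V(f)\notin\ell^e\Zl$, and $P\in V\cap C$, then
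\[
\tau_P(f)\equiv\tau_P(x)=\ord_V(x)\not\equiv0\pmod{\ell^e}.
\]
Distinct $V$ give distinct $P$, so there are at most $n(f)$ such $V$. On the
other hand, the characters counted by $r(s)$ vanish on $\tau_P$ for
$P\notin D$, so they lie in $H(C\cap D)$. As $C$ has degree $\deg X$, we get
$r(s)\leq2g(C)+\deg D\leq(\deg X)^2+\deg D$. This bound is independent of
$e$, so $f$ has finite support.
\end{proof}

\medskip\noindent D) {\it Recovering the curve subfields}

\medskip
A \defi{curve subfield} is a field $k\subset E\subset K$ which is relatively
algebraically closed in $K$ and has $\td(E|k)=1$. The map $\Pi_K\to\Pi_E$ is
then onto, and $\hE\subset\hK$ consists of the classes which factor through
it. Nonconstant elements of two distinct curve subfields are algebraically
independent. We will use the following twice:
\begin{itemize}
\item[$(*)$] A morphism of varieties whose image has dimension $\geq2$
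contracts only finitely many Weil prime divisors to points.
\end{itemize}
Indeed, on a dense open subset of the source its fibers have codimension
$\geq2$.

Let $a:U\to A$ be a morphism from a smooth variety to a semi-abelian
variety. Pulling back the covers $\ell^e:A\to A$ defines a homomorphism
$a_*:\Pi_1(U)\to\Tl A$ to the Tate module. It is functorial in $U$ and $A$,
and additive in $a$, being a Kummer coboundary. If $a$ is dominant, then
$a_*$ has open image, because these covers are connected and $\pi_1(U)$ has
open image in $\pi_1(A)$.

\begin{fact}\label{albfact}
Let $U$ be a smooth variety over $k$.
\begin{itemize}
\item[1)] Some dense open subset of $U$ has a finite \'etale cover $U'$
which is open in a smooth projective variety (\textsc{de~Jong}
\cite[Theorem~4.1]{dJ}).
\item[2)] For such $U'$, the map $a':U'\to A$ to Serre's semi-abelian
Albanese variety induces a surjection $a'_*:\Pi_1(U')\to\Tl A$ with finite
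kernel (see \textsc{Spie\ss--Szamuely} \cite[Proposition~4.1]{SS}).
\end{itemize}
In particular, $\Pi_1(U)$ has finite rank. If $U$ is a model of $K|k$, then
by purity, $f\in\hK$ factors through $\Pi_1(U)$ if and only if $v(f)=0$ for
all Weil prime divisors $v$ of $U$.
\end{fact}

\begin{lem}\label{alb}
Let $0\neq f\in\hK$ have finite support, and let $\Sigma$ be an infinite set
of Weil prime divisors of a smooth model $X$. Suppose that $f$ vanishes on
$Z_v$ for all $v\in\Sigma$. Then $f\in\hE$ for a curve subfield $E$ on which
all but finitely many $v\in\Sigma$ are nontrivial.
\end{lem}

\begin{proof}
Choose a dense open $U\subset X$ such that $f$ factors through $\Pi_1(U)$,
and such that $U$ has a cover $U'$ as in Fact~\ref{albfact}, say of degree
$m$. The pull-back of $f$ to $U'$ is $\alpha'\circ a'_*$ for a linear form
$\alpha':\Tl A\to\Ql$. Let $a:U\to A$ be the sum of $a'$ over the fibers of
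$U'\to U$. Then $\alpha'\circ a_*=mf$, as one sees by additivity on the
Galois closure of $U'\to U$. Hence we can write
\[
f=\alpha\circ a_*\quad\text{with}\quad a:U\to A,\quad\alpha:\Tl A\to\Ql .
\]
Among all such expressions, take one in which the semi-abelian variety $A$
has least dimension. Then $\alpha$ is nonzero on $\Tl A'$ for every
semi-abelian subvariety $A'\neq0$, for otherwise we could pass to $A/A'$.

Let $v\in\Sigma$ be a divisor which meets $U$, and let $V$ be its smooth
locus in $U$. The groups $Z_v$ and $\Pi_1(V)$ have the same image in
$\Pi_1(U)$, so $\alpha\circ(a|_V)_*=0$. The differences of points of $a(V)$
generate a semi-abelian subvariety $A'\subset A$, and for large $n$ the map
\[
b:V^{2n}\to A',\qquad(x_1,y_1,\dots,x_n,y_n)\mapsto
\textstyle\sum_i\big(a(x_i)-a(y_i)\big)
\]
is dominant. By additivity $\alpha\circ b_*=0$. Since $b_*$ has open image,
$\alpha$ vanishes on $\Tl A'$. Therefore $A'=0$, that is, $a$ contracts $V$
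to a point.

The map $a$ is nonconstant because $f\neq0$, so by $(*)$ its image is a
curve. Let $E$ be the relative algebraic closure in $K$ of the function
field of this curve. Then $\Spec K\to A$ factors through $\Spec E$, whence
$f\in\hE$. Every contracted divisor is nontrivial on $E$.
\end{proof}

Call a submodule $M\subset\hK$ \defi{isotropic} if $v(h)f-v(f)h$ vanishes on
$Z_v$ for all $f,h\in M$ and all prime divisors $v$. This notion is
recovered, since $Z_v$ is the centralizer of $T_v$ by
Lemma~\ref{inertia},~4).

\begin{prop}\label{curves}
The maximal isotropic submodules of $\cB$ of infinite rank are precisely the
modules $\hE\cap\cB$, and $\hE\cap\cB$ determines the curve subfield $E$.
Hence the projections $\Pi_K\to\Pi_E$ are recovered.
\end{prop}

\begin{proof}
Each $\hE$ is isotropic. Indeed, either $v$ is trivial on $E$, or it induces
a point $P$ of the curve of $E$, and then all elements of $Z_v$ restrict on
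$E^\times$ to multiples of $\ord_P$. By Proposition~\ref{finite},~1), the
module $\hE\cap\cB$ contains $[E^\times]$. So it has infinite rank, and its
annihilator is the kernel of $\Pi_K\to\Pi_E$. It remains to show that an
isotropic $M\subset\cB$ of infinite rank lies in $\hE$ for exactly one $E$.

Let $\Sigma$ be the set of Weil prime divisors $v$ of a smooth model $X$
with $v(M)\neq0$. It is infinite, because $\Pi_1(U)$ has finite rank for
every dense open $U\subset X$. There is at most one curve subfield on which
all but finitely many $v\in\Sigma$ are nontrivial: nonconstant elements of
two such fields would define a dominant map $U\to\mathbb A^2$ violating
$(*)$. This gives uniqueness, since $M\subset\hE$ forces every $v\in\Sigma$
to be nontrivial on $E$.

Now let $0\neq f\in M$. By Proposition~\ref{finite},~2), $v(f)=0$ for all
but finitely many $v\in\Sigma$, and for those $v$ isotropy shows that $f$
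vanishes on $Z_v$. By Lemma~\ref{alb}, $f\in\hE$ for some $E$, and by the
previous paragraph this $E$ is the same for all $f$.
\end{proof}

\medskip\noindent E) {\it Recovering the field}

\medskip
Call $t\in K$ \defi{generic} if $k(t)$ is a curve subfield, and put
\[
\cX:=\{\,t^q\mid t\text{ generic},\ q\in p^{\Z}\,\}\subset\Ki .
\]
An element of $\cX$ determines its $t$ and $q$. For $x\in\Ki$ and a prime
divisor $v$, we write $x(v)=c$ if the residue of $x$ at $v$ is the constant
$c\in k$.

\begin{fact}\label{points}
Let $x_1,\dots,x_n\in\Ki$ be nonconstant. A point $c\in k^n$ satisfies all
polynomial relations over $k$ among the $x_i$ if and only if there is a
prime divisor $v$ with $x_i(v)=c_i$ for all $i$.

Only the existence of $v$ needs an argument. Blow up $c$ on
$\Spec k[x_1,\dots,x_n]$, normalize, and take a component of the exceptional
divisor. Then use that a prime divisor extends to a prime divisor of any
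larger function field over $k$, here $K(x_1,\dots,x_n)$: take the Gauss
extension along a transcendence basis, followed by any prolongation.
\end{fact}

\begin{lem}\label{general}
For nonzero $u_1,\dots,u_n\in\Ki$ there is $z\in\cX$ such that all $zu_i$
lie in $\cX$, and $z$ is algebraically independent of each nonconstant
$u_i$. In particular, $\cX$ generates the multiplicative group of $\Ki$.
\end{lem}

\begin{proof}
Applying a power of Frobenius, we may assume $u_i\in K$. Choose a smooth
closed point of a model at which all $u_i$ are units, with regular
parameters $t_1,\dots,t_d$. Let $v$ be the exceptional divisor of its
blow-up, and put $z:=t_1/t_d$; here we use $d\geq2$. The field $Kv$ is
purely transcendental on the residues of the $t_j/t_d$, $j<d$, so
$k(\bar z)$ is algebraically closed in $Kv$. Let $y$ be $z$ or one of the
$zu_i$. Its residue lies in $k^\times\bar z$. Hence $v$ is trivial on the
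curve subfield $E$ containing $y$, and reduction embeds $E$ into
$k(\bar z)=k(\bar y)$. Thus $E=k(y)$. Finally, a nonconstant $u_i$ has
constant residue, so it does not lie in the curve subfield $k(z)$.
\end{proof}

Let $E$ be a curve subfield. Every point $P$ of its smooth projective curve
is induced by a prime divisor of $K|k$. So the points are recovered as the
saturations $\Zl\ord_P$ of the nonzero images of the $T_v$ in $\Pi_E$, and
we know which $v$ induces which $P$. The field $E$ is rational if and only
if the $\ord_P$ generate $\Pi_E$ topologically, the quotient being
$\Zl^{2g}$ in genus $g$.

\begin{defrem}
A \defi{coordinate} is a tuple $\bx=(E,P_0,P_1,P_\infty,\xi)$. Here $E$ is a
rational curve subfield, $P_0,P_1,P_\infty$ are distinct points, denoted
$0,1,\infty$ for short, and $\xi$ generates the module of classes in $\hE$
which have order zero outside $\{P_0,P_\infty\}$.

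The set of coordinates is recovered. Its members correspond bijectively to
the pairs $(t,\epsilon)$ with $t$ generic and $\epsilon\in\Zl^\times$, by
$E=k(t)$, $t(P_i)=i$ and $\xi=\epsilon[t]$. For $x=t^q\in\cX$, let
$x_\epsilon$ be the coordinate $(t,\epsilon q)$; its last entry is
$\epsilon[x]$. Then $x\mapsto x_\epsilon$ maps $\cX$ bijectively onto a set
$\cX_\epsilon$. These sets, with $\epsilon$ taken modulo $p^\Z$, partition
the coordinates.

Given coordinates $\bx,\by,\bz$, let $R$ be the set of triples of points,
one on each of the three curves, which are induced by a common prime
divisor. We call $(\bx,\by,\bz)$ a \defi{product triple} if:
\begin{itemize}
\item[i)] $E_\bx\neq E_\by$ and $\xi_\bz=\xi_\bx+\xi_\by$.
\item[ii)] $R$ contains $(1,1,1)$, $(0,1,0)$ and $(1,0,0)$.
\item[iii)] If two entries of a member of $R$ equal $1$, then so does the
third.
\end{itemize}
\end{defrem}

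\begin{lem}\label{triples}
The product triples are precisely the $(x_\epsilon,y_\epsilon,z_\epsilon)$
with $\epsilon\in\Zl^\times$ and $x,y,z\in\cX$, where $x,y$ are
algebraically independent and $z=xy$.
\end{lem}

\begin{proof}
Such a triple clearly satisfies i) and iii), and it satisfies ii) by
Fact~\ref{points}. Conversely, let $(t_i,\epsilon_i)$, $i=1,2,3$, form a
product triple. By i), the elements $t_1,t_2$ are algebraically independent,
and $\epsilon_3[t_3]=\epsilon_1[t_1]+\epsilon_2[t_2]$ holds in
$(K^\times/k^\times)\otimes\Zl$. So the module of relations among the
$[t_i]$ has rank one, and by flatness it is generated by an integral
relation. That is,
\[
\epsilon_i=\epsilon\,m_i,\qquad t_3^{m_3}=c\,t_1^{m_1}t_2^{m_2},
\]
with $\epsilon\in\Zl^\times$, $c\in k^\times$, and integers $m_i$ such that
$\gcd(m_1,m_2,m_3)=1$ and $m_3>0$. Condition~ii) gives $c=1$ and
$m_1,m_2>0$. The binomial $Y_3^{m_3}-Y_1^{m_1}Y_2^{m_2}$ is irreducible
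because the $m_i$ have no common factor, so it generates the ideal of
relations among the $t_i$. By Fact~\ref{points}, $R$ contains every
$(\zeta_1,\zeta_2,\zeta_3)$ with $\zeta_i^{m_i}=1$. By iii), each $m_i$ is
therefore a power of $p$. Take $x=t_1^{m_1}$, $y=t_2^{m_2}$, $z=t_3^{m_3}$.
\end{proof}

\begin{prop}\label{field}
The partition of the coordinates into the sets $\cX_\epsilon$ is recovered.
From each part $\cC$ one recovers a field extension $K_\cC|k_\cC$ with
$\cC\subset K_\cC$. If $\cC=\cX_\epsilon$, then $x\mapsto x_\epsilon$
extends to an isomorphism $\Ki|k\to K_\cC|k_\cC$.
\end{prop}

\begin{proof}
By Lemma~\ref{triples}, each product triple lies in a single $\cX_\epsilon$.
Given $x,y\in\cX$, choose $z$ for them as in Lemma~\ref{general}. In the
chain
\[
x_\epsilon,\quad(xz)_\epsilon,\quad z_\epsilon,\quad(yz)_\epsilon,\quad
y_\epsilon\leqno(\dagger)
\]
any two neighbors are, in some order, the first and last member of a product
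triple. So the $\cX_\epsilon$ are the classes of the equivalence relation
generated by lying in a common product triple. Now fix $\cC=\cX_\epsilon$.
The constructions below depend on $\cC$ alone, and $\epsilon$ serves only to
verify them.

{\it The set $k$.} Consider the pairs $(\bx,P)$ with $\bx\in\cC$ and
$P\neq\infty$ a point of its curve. Let $k_\cC$ be their quotient by the
equivalence relation generated by
\[
(\bx,P)\sim(\bz,Q)\quad\text{if $(P,1,Q)\in R$ for some product triple
$(\bx,\by,\bz)$.}
\]
Give $(x_\epsilon,P)$ the value $x(P)\in k$. For a given product triple,
Lemma~\ref{triples} and Fact~\ref{points} show that $(P,1,Q)\in R$ if and
only if the two values agree. By $(\dagger)$, the value is thus a bijection
$k_\cC\to k$.

{\it The field $k$.} For any product triple in $\cC$, the members of $R$
with no entry $\infty$ form the graph of multiplication. Next, if
$x_\epsilon=(E,P_0,P_1,P_\infty,\xi)$, then $(1-x)_\epsilon$ is the unique
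coordinate $(E,P_1,P_0,P_\infty,\xi')$ such that $\xi-\xi'$ has order zero
at $P_\infty$. This recovers the map $c\mapsto1-c$, as
$(x_\epsilon,P)\mapsto((1-x)_\epsilon,P)$. Multiplication determines the
element $-1$, and addition is given by $b+c=b\,(1-(-1)c/b)$ for $b\neq0$.

{\it The field $\Ki$.} The relation $x(v)=c$ is now recovered: it says that
$v$ induces a point $P$ such that $(x_\epsilon,P)$ represents $c$. In the
polynomial ring $k_\cC[Y_\bx:\bx\in\cC]$, let $\mathfrak p$ be the set of
polynomials which vanish at the values of their variables at every prime
divisor where all these values are defined. By Fact~\ref{points} and the
Nullstellensatz, $\mathfrak p$ is the kernel of the homomorphism to $\Ki$
given by $Y_{x_\epsilon}\mapsto x$. Let $K_\cC$ be the fraction field of the
quotient by $\mathfrak p$. It maps onto $\Ki$ by Lemma~\ref{general}.
\end{proof}

\medskip\noindent F) {\it End of the proof of Theorem~\ref{main}}

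\medskip
To 1): The recipe consists of Propositions~\ref{test}, \ref{finite},
\ref{curves} and \ref{field}, and its only choice is that of $\cC$.
Multiplying the entries $\xi$ by a common $\eta\in\Zl^\times$ preserves
product triples and sends $x_\epsilon$ to $x_{\eta\epsilon}$. So
$\Zl^\times$ permutes the fields $K_\cC$ transitively, by isomorphisms. The
stabilizer of $\cC$ is $p^\Z$, and it acts by powers of Frobenius, because
$x_{p\epsilon}=(x^p)_\epsilon$. Thus the output is canonical up to Frobenius
twists, and it is functorial by transport of structure.

To 2): The map $\Phi$ preserves commutation and divisorial inertia.
Proposition~\ref{test},~1) and its proof are valid in every transcendence
degree, so $\td(L|l)=d$ and the recipe applies to $L|l$. The dual
$\Phi^*:\widehat L\to\hK$ carries the part $\cX_1$ for $L$ onto some part
$\cX_\epsilon$ for $K$. By Proposition~\ref{field}, it induces an
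isomorphism $\phi:\Li|l\to\Ki|k$ such that each coordinate $y_1$ is carried
to $\phi(y)_\epsilon$. Comparing last entries gives
\[
\Phi^*[y]=\epsilon\,[\phi(y)] .
\]
By Lemma~\ref{general}, this identity extends to all nonzero $y\in\Li$. By
Kummer theory, it says that $\Phi=\Phi_\phi$ modulo $\Zl^\times$.

For uniqueness, let $\psi$ be an automorphism of $\Ki$ such that
$[\psi(x)]=\eta[x]$ for all $x\neq0$ and a fixed $\eta\in\Zl^\times$. We
must show that $\psi$ is a power of Frobenius. Applying a prime divisor
gives $\eta\,\Z[1/p]=\Z[1/p]$, so after a Frobenius twist $\eta=\pm1$. Then
$\psi(x)=c_xx^\eta$ with $c_x\in k^\times$. For $x\notin k$, the identity
\[
c_xx^\eta+1=c_{x+1}(x+1)^\eta
\]
in $k(x)$ forces $\eta=1$ and $c_x=1$. Since the nonconstant elements
generate $\Ki$, the map $\psi$ is the identity. \qed

\end{document}
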